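\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{axiom}{Axiom}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Indirect Cost of Information:\\ Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Zhong's two characterizations of the indirect cost of information. Indirect costs are the monotone and subadditive costs, and they are (uniformly) posterior separable when and only when the direct cost favors incremental evidence. The proofs use a coupling inequality, an explicit convex function and a maximum principle. As originally stated, each theorem has one clause that fails for signals that can rule out a state. We give a counterexample to these two clauses, prove their corrected forms, and prove all other clauses under weaker hypotheses.
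\end{abstract}

\section{Introduction}

A decision maker who wants a given piece of information can buy it at once or assemble it from a sequence of signals. \citet{zhong} calls the price of a single signal its \emph{direct cost}, and the least expected price of a sequence that does the same job its \emph{indirect cost}. That paper has two main theorems, both with long proofs based on approximating belief processes. We prove them in the same model by shorter arguments.

The first theorem says that the indirect costs are exactly the Blackwell monotone and subadditive costs. The obstacle is that a continuum of continuation strategies, with no common horizon, must be joined into one finite strategy. We describe strategies linearly, so that finitely many can be joined by averaging. A coupling inequality then shows that the indirect cost is continuous enough for the law of large numbers to supply the general case. No partition of the belief space, measurable selection or continuity of the direct cost is needed.

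The second theorem says that the indirect cost is (uniformly) posterior separable if and only if the direct cost favors incremental evidence. For necessity, the original proof estimates the information discarded by nearly optimal processes and their excursions from a small ball. We instead compare the direct cost with the single function $2r\sqrt{r^2+|\nu-\mu_0|^2}$. For sufficiency, the original proof builds random walks and decomposes a general signal into binary ones. We instead take a signal at which the desired bound is most violated and split it once.

The theorems cannot be proved exactly as printed. The first asserts that the indirect cost is continuous, and the sufficiency half of the second asserts posterior separability for all signals. One two-state example refutes both assertions, using signals that can rule out a state. We prove these two clauses for signals that rule out no state, and we prove every other clause without restriction. We also show that the corrected second theorem is still an equivalence, and we give a class of direct costs for which the restriction can be dropped.

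\subsection{Related Literature}

The model and the two characterizations are due to \citet{zhong}. The link between diffusion signals and uniform posterior separability is due to \citet{ms}.

The closest later work is \citet{bz}, which proves counterparts of both theorems in a revised framework that admits unbounded costs. We do not treat unbounded costs. Our account of their technical details is from memory. They iterate finitely branching two-step strategies, so the continuum problem above does not arise, and they state the second characterization on interior beliefs. They obtain the upper bound from random walks, and the local lower bound from an auxiliary construction of a uniformly posterior separable minorant. The use of such a minorant is their idea, as is describing a stage of learning by a distribution over information structures. Our contribution to the second theorem is to give the minorant in closed form, with a two-line estimate, and to remove the random walks.

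Several other ingredients are borrowed. Our convex function is the familiar smooth version of the loss of \citet{huber}. The pooling step in Lemma~\ref{lem:local} is a variant of one in \citet{zhong}. The first-order argument in Lemma~\ref{lem:ps} is also from that paper, and is related to \citet{bgw} and \citet{hw}. The function $1-s$ in our coupling inequality is the separation distance, which \citet{bz} use to define their Minimal Likelihood Ratio cost. The maximum principle follows the pattern of Schwarz's classical argument for second symmetric derivatives.

\medskip

Section~\ref{sec:model} recalls the model, Section~\ref{sec:char} states the theorems, and Section~\ref{sec:impl} treats signals that can rule out a state. The proofs of the theorems are in Appendix~\ref{app:main} and do not depend on Section~\ref{sec:impl}.

\section{Model}\label{sec:model}

\subsection{The direct and indirect cost of information}

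Let $X$ be a finite set of states. Write $\Delta=\Delta(X)$ for the simplex of beliefs, $v_x$ for its vertices, and $\Delta^\circ$ for the beliefs with full support. An \emph{information structure} is a distribution of posteriors $\pi\in\Delta^2=\Delta(\Delta)$. Its \emph{prior} is $\bar\pi=\E_\pi[\nu]$. The space $\Delta^2$ carries the weak topology, and $\Delta^3=\Delta(\Delta^2)$.

For $Y\subset X$, let $\cI(Y)$ be the set of structures whose prior has support $Y$. Call $\pi$ \emph{inconclusive} if almost every posterior has the same support as $\bar\pi$. Let $\cN=\{\pi:\pi(\Delta^\circ)=1\}$ be the set of inconclusive structures in $\cI(X)$.

Write $\pi\preceq\pi'$ if $\E_\pi[f]\le\E_{\pi'}[f]$ for every continuous convex $f$. By \citet{strassen}, this holds if and only if there are random beliefs $\nu\sim\pi$ and $\nu'\sim\pi'$ with $\E[\nu'|\nu]=\nu$.

\setcounter{axiom}{-1}
\begin{axiom}\label{ax0}
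$C(\delta_\mu)=0$ for all $\mu$, and $C(\E_P[\sigma])\le\E_P[C(\sigma)]$ whenever $P\in\Delta^3$ is carried by structures with a common prior.
\end{axiom}

\begin{defi}
The class $\cB$ of \textbf{direct costs} consists of the bounded Borel functions $C:\Delta^2\to[0,\infty)$ that satisfy Axiom~\ref{ax0}. The subclass $\cC$ consists of those that are continuous on each $\cI(Y)$.
\end{defi}

\citet{zhong} works with the smaller class $\cC$.

\begin{defi}
A Markov chain of beliefs $\mu_0,\dots,\mu_{2T}$ \textbf{replicates} $\pi$ if $\mu_0=\bar\pi$, $\mu_{2T}\sim\pi$, and for all $t<T$,
\[
\E[\mu_{2t+1}|\mu_{2t}]=\mu_{2t},\qquad \E[\mu_{2t+1}|\mu_{2t+2}]=\mu_{2t+2}.
\]
The \textbf{indirect cost} generated by $C$ is
\[
\phi(C)(\pi)=\inf\ \E\Big[\sum_{t<T}C\big(\law(\mu_{2t+1}|\mu_{2t})\big)\Big],
\]
where the infimum is over all finite $T$ and all chains that replicate $\pi$.
\end{defi}

A replicating chain thus alternates between buying information and discarding it for free.

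\subsection{Axioms}

\begin{axiom}[Blackwell monotonicity]\label{ax1}
If $\pi\preceq\pi'$, then $C(\pi)\le C(\pi')$.
\end{axiom}

\begin{axiom}[Subadditivity]\label{ax2}
If $\mu,\nu$ are random beliefs with $\E[\nu|\mu]=\mu$, then\footnote{The martingale condition here and the condition $\mu_0=\bar\pi$ above are implicit in \citet{zhong}.}
\[
C(\law\nu)\le C(\law\mu)+\E\big[C(\law(\nu|\mu))\big].
\]
\end{axiom}

For a function $H$ of beliefs, put $J_H(\pi)=\E_\pi[H(\nu)]-H(\bar\pi)$, and let $\Var=J_{\|\cdot\|^2}$. A convex $H:\Delta\to\R$ is bounded, and is continuous on the relative interior of each face. For such $H$, the cost $J_H$ lies in $\cB$, satisfies Axiom~\ref{ax1} by Jensen's inequality, and satisfies Axiom~\ref{ax2} with equality.

\section{Characterization}\label{sec:char}

Write $C'<C$ when $C'\le C$ and $C'\ne C$.

\begin{thm}\label{thm:1}
\begin{enumerate}
\item[(i)] $\phi(\cB)=\{C\in\cB: C\text{ satisfies Axioms \ref{ax1} and \ref{ax2}}\}$. On this set $\phi(C)=C$, and $\phi(C)<C$ for every other $C\in\cB$.
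\item[(ii)] For $C\in\cB$, the restriction of $\phi(C)$ to each $\cI(Y)$ is upper semicontinuous, and is continuous at every inconclusive structure.
\end{enumerate}
\end{thm}

In particular, every member of $\phi(\cC)$ satisfies Axioms \ref{ax0}--\ref{ax2} and is fixed by $\phi$. For $C\in\cC$,
\[
C\in\phi(\cC)\iff C\text{ satisfies Axioms \ref{ax1} and \ref{ax2}}\iff\phi(C)=C.
\]
The only further claim in Theorem 1 of \citet{zhong} is continuity at the structures that are not inconclusive. Proposition~\ref{prop:counter} shows that it can fail at all of them.

The reason for (ii) is that a small error in a posterior can be repaired by learning the state with small probability and then discarding information. The exception is a repair that must set a positive probability exactly to zero.

\subsection{(Uniform) posterior separability}

A cost is \emph{uniformly posterior separable} if it equals $J_H$ for a convex $H$. It is \emph{posterior separable} if it has the form $\pi\mapsto\E_\pi[D(\nu\|\bar\pi)]$, where $D\ge0$ and $D(\nu\|\cdot)$ is differentiable on $\Delta^\circ$ for each $\nu$. This asks less smoothness of $D$ than \citet{zhong} does. The next two assumptions are those of that paper.

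\begin{ass}\label{ass1}
There is a continuous symmetric matrix function $B$ on $\Delta^\circ$ with the following property. For each $\mu_0\in\Delta^\circ$ and $\eps>0$, every $\pi$ supported close enough to $\mu_0$ satisfies
\[
\big|C(\pi)-\E_\pi[(\nu-\bar\pi)^TB(\bar\pi)(\nu-\bar\pi)]\big|\le\eps\Var(\pi).
\]
\end{ass}

\begin{ass}\label{ass2}
$C\ge m\Var$ for some $m>0$.
\end{ass}

\begin{defi}\label{def:fie}
$C$ \textbf{favors incremental evidence}, with potential $H$, if $H:\Delta\to\R$ is convex, $H$ has Hessian $2B$ on $\Delta^\circ$, and $C\ge J_H$.\footnote{Derivatives are taken along the simplex. The convexity of $H$ and the factor $2$ are as in the proof of Theorem 2 in \citet{zhong}.}
\end{defi}

\begin{thm}\label{thm:2}
Let $C\in\cB$ satisfy Axiom~\ref{ax1} and Assumptions \ref{ass1} and \ref{ass2}.
\begin{enumerate}
\item[(i)] If $\phi(C)$ is posterior separable or uniformly posterior separable, then $C$ favors incremental evidence.
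\item[(ii)] If $C$ favors incremental evidence with potential $H$, then $\phi(C)\ge J_H$, with equality at every point of $\cI(X)$ where $\phi(C)$ is continuous. In particular, $\phi(C)$ is both uniformly posterior separable and posterior separable on $\cN$.
\end{enumerate}
\end{thm}

Part (i) is the necessity half of Theorem 2 of \citet{zhong}, in full. Part (ii) is the sufficiency half, with its dependence on continuity made explicit.

Part (ii) concerns full-support priors because Assumption~\ref{ass1} does. A chain that starts in a face $\Delta(Y)$ stays there. So (ii) applies equally to $\cI(Y)$ whenever Assumption~\ref{ass1} and the Hessian condition hold on that face.

\section{Implications for conclusive evidence}\label{sec:impl}

\subsection{A counterexample}

\begin{prop}\label{prop:counter}
Let $X=\{0,1\}$ and
\[
C(\pi)=\Var(\pi)+\max_{x\in\supp\bar\pi}\E_\pi\Big[\Big(1-\frac{2\nu(x)}{\bar\pi(x)}\Big)_+\Big].
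\]
Then $C$ lies in $\cC$, satisfies the hypotheses of Theorem~\ref{thm:2}, and favors incremental evidence. Yet $\phi(C)$ is discontinuous at every point of $\cI(X)\setminus\cN$, and is neither posterior separable nor uniformly posterior separable.
\end{prop}

\begin{proof}
The cost $C$ is bounded, continuous on each $\cI(Y)$, and zero at point masses. At a fixed prior it is a maximum of expectations of convex functions, which gives Axioms \ref{ax0} and \ref{ax1}. Its second term is nonnegative, and vanishes for structures supported near an interior belief. Hence both assumptions hold, with $B=I$ and $m=1$, and $\|\cdot\|^2$ is a potential.

The function $H_x(\nu)=\|\nu\|^2+\mathbf 1\{\nu(x)=0\}$ is convex, and $J_{H_x}\le C$. Since $\phi$ is increasing and fixes $J_{H_x}$,
\begin{equation}\label{eq:jump}
\phi(C)(\pi)\ge\Var(\pi)+\max_x\pi\{\nu:\nu(x)=0\}\qquad\text{for }\pi\in\cI(X).
\end{equation}
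Theorem~\ref{thm:2} gives $\phi(C)=\Var$ on the dense set $\cN$, so the discontinuity follows.

Now identify $\Delta$ with $[0,1]$. The structures $\pi_0=\frac14\delta_0+\frac34\delta_{2/3}$ and $\pi_1=\frac14\delta_1+\frac34\delta_{1/3}$ have prior $\frac12$ and a common value $u$ of $\Var$. By \eqref{eq:jump}, each has indirect cost at least $u+\frac14$. Their equal mixture has direct cost $u+\frac18$. So $\phi(C)$ is not affine on the structures with prior $\frac12$, as either kind of separability would require.
\end{proof}

The original continuity argument goes wrong where it treats measures that are close in the L\'evy--Prokhorov metric as close in total variation.

\subsection{The corrected equivalence}

Once separability is required only on $\cN$, Definition~\ref{def:fie} is again exactly the right condition.

\begin{prop}\label{prop:iff}
Under the hypotheses of Theorem~\ref{thm:2}, $\phi(C)$ is uniformly posterior separable on $\cN$ if and only if $C$ favors incremental evidence.
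\end{prop}

\subsection{Costs that need no restriction}

In the counterexample, a very small move of beliefs near the boundary can be expensive. Excluding this restores continuity.

\begin{prop}\label{prop:tame}
Suppose that $C\in\cB$ and that $C(\sigma_n)\to0$ whenever $\Var(\sigma_n)\to0$. Then $\phi(C)\in\cC$.
\end{prop}

By compactness, the hypothesis holds if $C$ is continuous on $\Delta^2$. It also passes from $C$ to $\phi(C)\le C$. Within this class, therefore, the first theorem of \citet{zhong} holds as printed, and Theorem~\ref{thm:2}(ii) gives $\phi(C)=J_H$ on all of $\cI(X)$. If Assumption~\ref{ass1} and the Hessian condition hold on every face, the equality holds on all of $\Delta^2$.

Propositions \ref{prop:iff} and \ref{prop:tame} are proved in Appendix~\ref{app:extra}.

\section{Summary}

The axiomatic characterization of indirect costs follows from averaging strategies and from one coupling inequality. The characterization of posterior separable indirect costs follows from an explicit minorant and a maximum principle. Each needs a qualification for signals that can rule out a state, because reaching the boundary of the simplex can cost more than approaching it.

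\appendix

\section{Proofs in Section \ref{sec:char}}\label{app:main}

Fix $C\in\cB$, and write $K=\phi(C)$ and $M=\sup C$. Buying a structure at once shows that $0\le K\le C$, so $K$ vanishes at point masses.

We use Skorokhod's representation theorem \citep[Theorem 6.7]{bill}: a weakly convergent sequence of laws on a separable metric space can be realized by random variables that converge almost surely.

\subsection{Key lemmas}

\begin{lem}\label{lem:lower}
If $L\in\cB$ satisfies Axioms \ref{ax1} and \ref{ax2} and $L\le C$, then $L\le K$.
\end{lem}

\begin{proof}
Along any replicating chain,
\[
L(\law\mu_{2t+2})\le L(\law\mu_{2t+1})\le L(\law\mu_{2t})+\E\big[C(\law(\mu_{2t+1}|\mu_{2t}))\big].
\]
Sum over $t$ and use $L(\law\mu_0)=0$.
\end{proof}

A \emph{round} is the law $P\in\Delta^3$ of a random structure $\sigma$. It has input $P^-=\law\bar\sigma$, output $P^+=\E_P[\sigma]$ and cost $\E_P[C]$. All three are linear in $P$.

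\begin{lem}\label{lem:plans}
$K$ satisfies Axiom~\ref{ax1}, and
\begin{align}
K(P^+)&\le K(P^-)+\E_P[C]&&\text{for every round }P,\label{eq:A}\\
K(P^+)&\le K(P^-)+\E_P[K]&&\text{for every finitely supported round }P.\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
A \emph{plan} for $\pi$ is a finite sequence of rounds with
\[
P_1^-=\delta_{\bar\pi},\qquad P_{t+1}^-\preceq P_t^+,\qquad \pi\preceq P_T^+.
\]
We claim that $K(\pi)$ is the infimum of the total costs of plans for $\pi$. A replicating chain gives a plan of equal cost: take $P_{t+1}$ to be the distribution of $\law(\mu_{2t+1}|\mu_{2t})$.

Conversely, take a plan. The kernel $\mu\mapsto\E_{P_t}[\sigma\mid\bar\sigma=\mu]$ preserves means and carries $P_t^-$ to $P_t^+$. By Axiom~\ref{ax0}, its expected cost is at most $\E_{P_t}[C]$. Strassen's theorem gives a disposal kernel for each relation $\preceq$ in the plan. Alternating the two kinds of kernel gives a replicating chain, which proves the claim.

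A plan for $\pi'$ is also a plan for any $\pi\preceq\pi'$, which gives Axiom~\ref{ax1}. Appending $P$ to a plan for $P^-$ gives \eqref{eq:A}. For \eqref{eq:B}, let $P=\sum_ip_i\delta_{\sigma_i}$. Take a plan for each $\sigma_i$, and make their lengths equal by adding uninformative rounds at the start. Average these plans round by round with weights $p_i$, and append the result to a plan for $P^-$. By linearity this is a plan for $P^+$. Taking infima gives \eqref{eq:B}.
\end{proof}

Say that $\pi_n\to\pi$ \emph{facewise} if the corresponding laws of $(\nu,\supp\nu)$ converge weakly on the compact space $\Delta\times2^X$.

\begin{lem}\label{lem:cont}
If $\pi_n\to\pi$ within $\cI(Y)$, then $\limsup K(\pi_n)\le K(\pi)$. If the convergence is also facewise, then $K(\pi_n)\to K(\pi)$.
\end{lem}

\begin{proof}
For beliefs $p,q$, put
\[
s(p,q)=\min_{x\in\supp p}\frac{q(x)}{p(x)}\in[0,1],\qquad
e(p,q)=s(p,q)\,\delta_p+\sum_x\big(q(x)-s(p,q)p(x)\big)\delta_{v_x}.
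\]
Then $e(p,q)$ is a structure with prior $q$. We claim that for any structures $\pi,\pi'$ and any coupling $\nu\sim\pi$, $\nu'\sim\pi'$,
\begin{equation}\label{eq:couple}
K(\pi')\le K(\pi)+K(e)+M\,\E[1-s(\nu,\nu')],\qquad\text{where }e=e(\bar\pi,\bar\pi').
\end{equation}

Write $e=a\delta_{\bar\pi}+\gamma$, where $a=s(\bar\pi,\bar\pi')$ and $\gamma$ is carried by the vertices. By \eqref{eq:B}, $K(a\pi+\gamma)\le K(e)+K(\pi)$. Now add one round. On the part $\gamma$, do nothing. On the part $a\pi$, draw $(\nu,\nu')$ from the coupling; at belief $\nu$, do nothing with probability $s(\nu,\nu')$ and learn the state otherwise. This round costs at most $M\,\E[1-s(\nu,\nu')]$, and its output $\tau$ has prior $\bar\pi'$.

By \eqref{eq:A} and Axiom~\ref{ax1}, it remains to check that $\pi'\preceq\tau$. Let $f$ be continuous and convex. Subtracting an affine function, we may assume that $f$ vanishes at the vertices, so $f\le0$. Jensen's inequality for $e(\nu,\nu')$ gives $f(\nu')\le s(\nu,\nu')f(\nu)$. Hence
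\[
\E_{\pi'}[f]\le a\,\E[s(\nu,\nu')f(\nu)]=\E_\tau[f],
\]
which proves \eqref{eq:couple}.

Apply \eqref{eq:couple} once more, to the pair $(\delta_{\bar\pi'},e)$. These structures have the same prior, so the first two terms on the right vanish, and
\begin{equation}\label{eq:prior}
K(e)\le M\big(1-s(\bar\pi,\bar\pi')\,s(\bar\pi',\bar\pi)\big).
\end{equation}

If $p_n\to p$, then $s(p,p_n)\to1$. If also $\supp p_n=\supp p$ eventually, then $s(p_n,p)\to1$. So the bound \eqref{eq:prior} tends to zero for the pair $(\pi,\pi_n)$, in either order. Realize $\pi_n\to\pi$ by $\nu_n\to\nu$ almost surely. Then \eqref{eq:couple} and bounded convergence give the first assertion. Under facewise convergence we can also arrange that $\supp\nu_n=\supp\nu$ eventually. Then \eqref{eq:couple} with the roles reversed gives $K(\pi)\le\liminf K(\pi_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}
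(ii) Upper semicontinuity is part of Lemma~\ref{lem:cont}. Let $\pi_n\to\pi$ within $\cI(Y)$ with $\pi$ inconclusive, and realize this by $\nu_n\to\nu$. Almost surely $\supp\nu_n\subset Y=\supp\nu$, so the supports eventually agree. The convergence is therefore facewise, and Lemma~\ref{lem:cont} applies.

(i) By (ii), $K$ is Borel. Given any round $P$, let $P_n$ be the empirical distribution of the first $n$ terms of an independent sample from $P$. By the strong law of large numbers, almost surely:
\begin{itemize}
\item $\E_{P_n}[K]\to\E_P[K]$;
\item $P_n^\pm\to P^\pm$ facewise (test against a countable dense set of continuous functions on $\Delta\times2^X$);
\item the priors of $P_n^\pm$ eventually have the same support as those of $P^\pm$ (a coordinate with mean zero is almost surely zero).
\end{itemize}
By Lemma~\ref{lem:cont}, inequality \eqref{eq:B} passes from $P_n$ to $P$. So it holds for every round. When $P^-$ is a point mass, it is the inequality in Axiom~\ref{ax0}. When $P$ is the distribution of $\law(\nu|\mu)$, it is Axiom~\ref{ax2}. Together with Lemma~\ref{lem:plans}, this shows that $K$ lies in $\cB$ and satisfies Axioms \ref{ax1} and \ref{ax2}.

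Conversely, if $C$ satisfies these two axioms, Lemma~\ref{lem:lower} with $L=C$ gives $K=C$. If it does not, then $K\ne C$, and so $K<C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{lem}\label{lem:local}
Under the hypotheses of Theorem~\ref{thm:2}, if $K=J_H$ on $\cN$, then $H$ has Hessian $2B$ on $\Delta^\circ$.
\end{lem}

\begin{proof}
Fix $\mu_0\in\Delta^\circ$ and take it as the origin of the affine hull of $\Delta$. Assumptions \ref{ass1} and \ref{ass2}, applied to small symmetric two-point structures, show that $B(\mu_0)$ is positive definite on this space. We work with the inner product $\langle y,z\rangle=y^TB(\mu_0)z$ and its norm $|\cdot|$. Put $V=J_{|\cdot|^2}$. By Assumption~\ref{ass2}, $C\ge cV$ for some $c>0$.

Fix $\eps\in(0,1)$. By Assumption~\ref{ass1} and the continuity of $B$, there is $\delta>0$ such that $|C-V|\le\eps V$ for all structures carried by the ball $\{|\nu|\le2\delta\}\subset\Delta^\circ$. Put $\rho=\eps\delta$.

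\emph{Pooling.} Let $\pi$ be any structure, with prior $\mu$. Put $A=\{\nu:|\nu-\mu|\le\rho\}$ if $|\mu|\le\rho$, and $A=\emptyset$ otherwise. Then
\begin{equation}\label{eq:pool}
C(\pi)\ge(1-\eps)^2\int_A|\nu-\mu|^2\dd\pi .
\end{equation}
To see this when $|\mu|\le\rho$, keep the measure $(1-\eps)\pi|_A$ and pool the remaining mass $w\ge\eps$ at its mean $q$. The prior is unchanged, so $w|q-\mu|\le\rho$, and hence $|q-\mu|\le\delta$. The resulting structure $\pi'\preceq\pi$ is therefore carried by the ball. So $C(\pi)\ge C(\pi')\ge(1-\eps)V(\pi')$, which gives \eqref{eq:pool}.

\emph{The minorant.} Let $r=\eps c\rho/4$ and
\[
G(\nu)=2r\sqrt{r^2+|\nu|^2}.
\]
This function is convex and $2r$-Lipschitz. Its gradient at $\mu$ is $2\theta\mu$, where $\theta=r/\sqrt{r^2+|\mu|^2}\le1$. Concavity of the square root gives $G(\nu)-G(\mu)\le\theta(|\nu|^2-|\mu|^2)$. Together with the Lipschitz bound, this yields
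\[
G(\nu)-G(\mu)-\langle2\theta\mu,\nu-\mu\rangle\le\min\big\{\theta|\nu-\mu|^2,\ 4r|\nu-\mu|\big\}.
\]
The right side is always at most $|\nu-\mu|^2$. For $\nu\notin A$ it is at most $\eps c|\nu-\mu|^2$, because then $|\mu|>\rho$ or $|\nu-\mu|>\rho$. Integrating and using \eqref{eq:pool},
\[
J_G(\pi)\le\int_A|\nu-\mu|^2\dd\pi+\eps cV(\pi)\le\big((1-\eps)^{-2}+\eps\big)C(\pi)\le(1-\eps)^{-3}C(\pi).
\]
This holds for every $\pi$, so Lemma~\ref{lem:lower} gives $K\ge(1-\eps)^3J_G$.

\emph{The Hessian.} The Hessian of $G$ at the origin is $2I$, so $G-(1-\eps)|\cdot|^2$ is convex near the origin. For structures carried by a small enough ball $U$ about the origin, we conclude that
\[
(1-\eps)^4V\le K=J_H\le C\le(1+\eps)V.
\]
With $R=H-|\cdot|^2$, both functions $4\eps|\cdot|^2\pm R$ are therefore convex on $U$. The mollifications of $R$ have Hessians between $-8\eps I$ and $8\eps I$, and hence $8\eps$-Lipschitz gradients. By Arzel\`a--Ascoli, $R$ itself has an $8\eps$-Lipschitz gradient near the origin. Since $\eps$ is arbitrary, $\nabla R$ has derivative zero at the origin. So $H$ has the same Hessian at $\mu_0$ as $|\cdot|^2$, which in the original coordinates is $2B(\mu_0)$.
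\end{proof}

\begin{lem}\label{lem:ps}
If $K$ is posterior separable, there is a convex $H:\Delta\to\R$ such that $J_H\le K$, with equality on $\cI(X)$. If each $D(\nu\|\cdot)$ is continuous on $\Delta$, equality holds everywhere.
\end{lem}

\begin{proof}
Put $F_\sigma(\mu)=J_{D(\cdot\|\mu)}(\sigma)$. Since $D(\mu\|\mu)=K(\delta_\mu)=0$, we have $F_\sigma(\bar\sigma)=K(\sigma)$. Given $\sigma$ and $\mu\in\Delta^\circ$, write $\mu=t\bar\sigma+(1-t)q$ with $t\in(0,1)$ and $q\in\Delta$. The structures
\[
\pi=t\sigma+(1-t)\delta_q,\qquad\pi'=t\delta_{\bar\sigma}+(1-t)\delta_q
\]
have prior $\mu$, and $tF_\sigma(\mu)=K(\pi)-K(\pi')$. So Axiom~\ref{ax1} and \eqref{eq:B} give
\begin{equation}\label{eq:F}
0\le F_\sigma(\mu)\le K(\sigma)\qquad\text{for all }\sigma\in\Delta^2\text{ and }\mu\in\Delta^\circ.
\end{equation}
Fix $\mu_1\in\Delta^\circ$ and let $H=D(\cdot\|\mu_1)$. By \eqref{eq:F}, $H$ is convex and $J_H\le K$.

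Now let $\sigma$ have finite support. By \eqref{eq:F} applied to $\pi$ and $\pi'$, the differentiable functions $F_\pi$ and $F_{\pi'}$ both attain their maxima over $\Delta^\circ$ at $\mu$. Their difference is $tF_\sigma$, so $\nabla F_\sigma(\mu)=0$. Since $\mu$ was arbitrary, $F_\sigma$ equals the constant $J_H(\sigma)$ on $\Delta^\circ$. Under the continuity hypothesis it does so on all of $\Delta$. For each such prior $\mu$, taking two-point $\sigma$ shows that $D(\cdot\|\mu)-H$ is affine. Hence $K=J_H$ at every structure with prior $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\textbf{Necessity.} By hypothesis or by Lemma~\ref{lem:ps}, there is a convex $H$ with $J_H\le K\le C$ and with $K=J_H$ on $\cI(X)$. By Lemma~\ref{lem:local}, its Hessian is $2B$.

\textbf{Sufficiency.} Lemma~\ref{lem:lower} gives $K\ge J_H$. For the reverse inequality, fix $\eps>0$ and a compact convex set $W\subset\Delta^\circ$. By Lemma~\ref{lem:cont}, the function
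\[
S=K-J_H-\eps\Var
\]
is upper semicontinuous on the compact set $\Delta(W)$. Let it attain its maximum at $\pi$, with prior $\mu$.

Suppose that $\pi$ is not a point mass. Choose $x$ such that $g(\nu)=\nu(x)-\mu(x)$ is not almost surely zero. Then $h=\E_\pi[g(\nu)(\nu-\mu)]$ is nonzero, since its $x$-coordinate is $\E_\pi[g^2]$. For $t\in(0,1)$, the structures $\pi_\pm=(1\pm tg)\pi\in\Delta(W)$ average to $\pi$ and have priors $\mu\pm th$. Put $\beta_t=\frac12\delta_{\mu+th}+\frac12\delta_{\mu-th}$. Since $K$ satisfies \eqref{eq:B}, and $J_H$ and $\Var$ satisfy it with equality,
\[
S(\pi)\le S(\beta_t)+\tfrac12S(\pi_+)+\tfrac12S(\pi_-)\le S(\beta_t)+S(\pi).
\]
But $C(\beta_t)$ and $J_H(\beta_t)$ both equal $t^2h^TB(\mu)h+o(t^2)$. As $K\le C$, we get $S(\beta_t)\le-\eps t^2\|h\|^2+o(t^2)<0$ for small $t$, a contradiction.

So $\pi$ is a point mass and the maximum of $S$ is zero. Letting $\eps\to0$ gives $K\le J_H$ on $\Delta(W)$.

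Finally, take any $\pi\in\cI(X)$. For $\lambda\in(0,1)$, let $\pi_\lambda$ be the law of $\bar\pi+\lambda(\nu-\bar\pi)$ when $\nu\sim\pi$. It is carried by a compact convex subset of $\Delta^\circ$, and $H$ is convex, so
\[
K(\pi_\lambda)\le J_H(\pi_\lambda)\le\lambda J_H(\pi).
\]
If $K$ is continuous at $\pi$, letting $\lambda\to1$ gives $K(\pi)\le J_H(\pi)$. By Theorem~\ref{thm:1}(ii), this covers all of $\cN$. There $J_H$ is also posterior separable, with $D(\nu\|\mu)=H(\nu)-H(\mu)-\nabla H(\mu)\cdot(\nu-\mu)$.
\end{proof}

\section{Proofs in Section \ref{sec:impl}}\label{app:extra}

\subsection{Proof of Proposition \ref{prop:iff}}

\begin{proof}
One direction is Theorem~\ref{thm:2}(ii). For the other, let $K=J_H$ on $\cN$. By Lemma~\ref{lem:local}, $H$ has Hessian $2B$. It suffices to find a convex $G:\Delta\to\R$ such that $J_G\le K$ and $G-H$ is affine on $\Delta^\circ$.

Let $Z$ be the vector space of finitely supported signed measures on $\Delta$ that annihilate affine functions. Each nonzero $\xi\in Z$ is a positive multiple of $\sigma-\sigma'$, for structures $\sigma,\sigma'$ carried by $\supp\xi$ and having the same prior. Hence
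\[
N(\xi)=\inf\Big\{\sum_i(c_i)_+K(\sigma_i):\ \xi=\sum_ic_i(\sigma_i-\delta_{\bar\sigma_i})\Big\}
\]
is finite and sublinear on $Z$. Here the sums are finite, the $c_i$ are real, and the $\sigma_i$ have finite support.

We claim that $\int H\dd\xi\le N(\xi)$ whenever $\xi\in Z$ is carried by $\Delta^\circ$. By scaling, assume $\xi=\sigma-\sigma'$ as above, and fix a representation of $\xi$. Let $\gamma$ be uniform on the set of all atoms and priors of the $\sigma_i$, and let $\eta\in(0,1)$. Move from $(1-\eta)\sigma'+\eta\gamma$ to $(1-\eta)\sigma+\eta\gamma$ by cycling $n$ times through the increments
\[
\frac{(1-\eta)c_i}{n}\,(\sigma_i-\delta_{\bar\sigma_i}).
\]
For large $n$, every intermediate measure is at least $\eta\gamma/2$. A step with $c_i>0$ runs $\sigma_i$ on part of the atom at $\bar\sigma_i$, so by \eqref{eq:B} it raises $K$ by at most $c_iK(\sigma_i)/n$. A step with $c_i<0$ does not raise $K$, by Axiom~\ref{ax1}. Sum over the steps and let $\eta\to0$. Theorem~\ref{thm:1}(ii) gives
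\[
\int H\dd\xi=K(\sigma)-K(\sigma')\le\sum_i(c_i)_+K(\sigma_i),
\]
which proves the claim.

By the Hahn--Banach theorem, $\xi\mapsto\int H\dd\xi$ extends from this subspace to a linear functional $\Lambda\le N$ on $Z$. Extend $\Lambda$ linearly to all finitely supported signed measures, and put $G(p)=\Lambda(\delta_p)$. For finitely supported $\sigma$, the bound $\Lambda\le N$ at $\pm(\sigma-\delta_{\bar\sigma})$ gives $0\le J_G(\sigma)\le K(\sigma)$. If also $\sigma\in\cN$, then $J_G(\sigma)=J_H(\sigma)$. So $G$ is convex and $G-H$ is affine on $\Delta^\circ$.

For general $\sigma$, take its empirical distributions $\sigma_n$. As in the proof of Theorem~\ref{thm:1}, almost surely $K(\sigma_n)\to K(\sigma)$. Also $J_G(\sigma_n)\to J_G(\sigma)$, by the strong law and the continuity of $G$ on the relative interior of each face. Hence $J_G\le K$ everywhere.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tame}}

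\begin{proof}
By Theorem~\ref{thm:1}, only lower semicontinuity is missing. Let $\pi_n\to\pi$ within $\cI(Y)$, realized by $\nu_n\to\nu$. Let $P_n$ be the law of $e(\nu,\nu_n)$, so that $P_n^-=\pi_n$. Almost surely $e(\nu,\nu_n)\to\delta_\nu$, so the hypothesis and bounded convergence give $\E_{P_n}[C]\to0$.

Both $P_n^+$ and $\pi$ are at least the measure $\E[s(\nu,\nu_n)\delta_\nu]$, whose mass tends to one. So $P_n^+\to\pi$ in total variation, hence facewise, within $\cI(Y)$. By Lemma~\ref{lem:cont} and \eqref{eq:A},
\[
K(\pi)=\lim K(P_n^+)\le\liminf K(\pi_n).\qedhere
\]
\end{proof}

\end{document}
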